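\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Classification of proper holomorphic mappings\\[3pt]
between equidimensional Hua domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract.} {\small
Tu and Wang proved that a proper holomorphic mapping between equidimensional Hua
domains is biholomorphic if the boundary points that are not strongly pseudoconvex
lie in an analytic set of codimension at least two. We drop this hypothesis and
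classify all proper holomorphic mappings. Reducible bases with arbitrary positive
weights are also allowed. Each such mapping is a biholomorphism, preceded and
followed by mappings that raise coordinates to integer powers. Its degree is the
quotient of explicit invariants of the two domains. In particular, every proper
holomorphic self-mapping of a Hua domain is an automorphism. The classification
rests on a Poincar\'e--Alexander theorem that describes all local equivalences
between the boundaries.}
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega_1,\dots,\Omega_l$ be irreducible bounded symmetric domains in their
Harish-Chandra realizations, with generic norms $N_1,\dots,N_l$. For positive real
\emph{weights} $\mu=(\mu_1,\dots,\mu_l)$ put
\[
\Omega=\Omega_1\times\dots\times\Omega_l,\qquad
N(z,\bar\zeta)=\prod_{i=1}^l N_i(z_i,\bar\zeta_i)^{\mu_i},\qquad N(z)=N(z,\bar z).
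\]
We allow $l=0$, in which case $\Omega$ is a point and $N=1$. Given $r\ge1$,
dimensions $n_j\in\N=\{1,2,\dots\}$ and real \emph{exponents} $p_j>0$, we call
\begin{equation}\label{hua}
H=\Big\{(z,w_1,\dots,w_r)\in\Omega\times\C^{n_1}\times\dots\times\C^{n_r}:\
\sum_{j=1}^r\|w_j\|^{2p_j}<N(z)\Big\}
\end{equation}
a \emph{generalized Hua domain}. Hua domains are the case $l=1$, $\mu_1=1$, and
generalized complex ellipsoids are the case $l=0$. We always assume
$n:=\dim H\ge2$. The data of a second domain $H'$ carry primes, and $bH$ denotes
the boundary of $H$.

The vectors $w_j$ are the \emph{blocks} of $H$, and a block is \emph{scalar} if
$n_j=1$. When $r=1$, scaling $p_1$ and $\mu$ by a common factor does not change
$H$. We use this to impose a convention, which Hua domains already satisfy:
\begin{equation}\label{conv}
\mu_1+\dots+\mu_l=1\quad\text{if } r=n_1=1 .
\end{equation}

Two kinds of mappings are evident. First, let $\varphi:\Omega\to\Omega'$ be a
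biholomorphism that sends each factor to a factor of the same weight. Put
$a=\varphi^{-1}(0)$ and $\chi_\varphi(z)=N(a)^{1/2}/N(z,\bar a)$. The
transformation rule for the Bergman kernel gives
$N'\circ\varphi=|\chi_\varphi|^2N$. If a permutation $\sigma$ satisfies
$(n_{\sigma(j)},p_{\sigma(j)})=(n'_j,p'_j)$ for all $j$, and the $U_j$ are
unitary, then
\begin{equation}\label{std}
(z,w)\longmapsto\big(\varphi(z),\ \chi_\varphi(z)^{1/p'_1}U_1w_{\sigma(1)},\ \dots,\
\chi_\varphi(z)^{1/p'_r}U_rw_{\sigma(r)}\big)
\end{equation}
is a biholomorphism $H\to H'$. We call it a \emph{standard mapping}. Second, a
\emph{power mapping} replaces each scalar block $w_j$ by $w_j^{k_j}$, with
$k_j\in\N$. It maps $H$ properly, with degree $\prod k_j$, onto the domain in which
those blocks have exponents $p_j/k_j$.

For ellipsoids with only scalar blocks, the proper mappings are known.

\begin{stmt}{Theorem 1.A}{\rm(Landucci \cite{L}, Dini--Selvaggi Primicerio
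\cite{DP1}, Zapa\l owski \cite{Z})}
Let $l=l'=0$, and let all blocks of $H,H'\subset\C^n$ be scalar. A proper
holomorphic mapping $H\to H'$ exists if and only if $p_{\sigma(j)}/p'_j\in\N$ for
some permutation $\sigma$ and all $j$. Each one is composed of a permutation, two
power mappings and an automorphism of an intermediate ellipsoid.
\end{stmt}

For ellipsoids with larger blocks, self-mappings were studied by Hamada \cite{Ha}
and Kodama \cite{Ko}. Local boundary mappings were treated by Dini--Selvaggi
Primicerio \cite{DP2} and Monti--Morbidelli \cite{MM}, for integer exponents and
with no scalar block of exponent $>1$. For Hua domains, Tu and Wang determined the
biholomorphisms and proved the following.

\begin{stmt}{Theorem 1.B}{\rm(Tu--Wang \cite[Theorem 1.3]{TW})}
Let $H,H'$ be equidimensional Hua domains, in the standard form of \cite{TW} and
with the same number of blocks. Suppose that in each of them $n_j\ge2$ whenever
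$p_j\ne1$, and $n_1+\dots+n_r\ge2$. Then every proper holomorphic mapping
$H\to H'$ is a biholomorphism.
\end{stmt}

Seo \cite{S} considered domains with one block over homogeneous Siegel domains. For
one scalar block over a possibly reducible base, Xiao obtained a local theorem.

\begin{stmt}{Theorem 1.C}{\rm(Xiao \cite{X})}
Let $\Omega,\Omega'$ be equidimensional, and let the weights of each be integers,
at least one of them equal to $1$. Every nonconstant continuous CR mapping from a
connected open piece of $\{|w|^2=N(z)\}$ to $\{|w'|^2=N'(z')\}$ extends to a
biholomorphism from $\{|w|^2<N\}$ to $\{|w'|^2<N'\}$.
\end{stmt}

From this Xiao derived the proper mappings between the domains
$\{|w|^2<N^\lambda\}$, $\lambda>0$, over bases of rank at least two. These results
do not cover Hua domains over a base of higher rank that have several blocks, among
them a scalar block of exponent $\ne1$. Branching can occur for such domains.

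Our first result is a local theorem for any number of blocks and arbitrary real
exponents and weights. Call $H$ \emph{reduced} if every scalar block has exponent
$1$. All domains in Theorem 1.B are reduced.

\begin{stmt}{Theorem 1.1.}
Let $H,H'\subset\C^n$ be reduced generalized Hua domains. Let $U$ be a connected
open set that meets $bH$, with $U\cap H$ connected. Let $F:U\to\C^n$ be holomorphic,
with Jacobian $J_F\not\equiv0$ and $F(U\cap bH)\subset bH'$. Then $F|_{U\cap H}$
extends to a biholomorphism $H\to H'$. When both domains are written in the normal
form of Section 2.1, they have the same data up to order and biholomorphisms of the
factors $\Omega_i$, and the extension is a standard mapping.
\end{stmt}

A \emph{proper holomorphic correspondence} is an analytic set $C\subset H\times H'$
of pure dimension $n$ whose two projections are proper.

\begin{stmt}{Corollary 1.2.}
Let $H,H'\subset\C^n$ be reduced.

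{\rm(a)} Every irreducible proper holomorphic correspondence between $H$ and $H'$
is the graph of a biholomorphism, which is standard in the normal forms.

{\rm(b)} If $f:H\to D$ is a proper holomorphic mapping onto any complex manifold of
dimension $n$, then the fibers of $f$ are the orbits of a finite subgroup of
${\rm Aut}(H)$.
\end{stmt}

Part (b) extends Rudin's theorem for the ball \cite{R}; see also \cite{BB,GS}.

We now allow arbitrary exponents. Let $\I$ be the set of indices of the scalar
blocks of $H$, and put
\[
P(H)=\prod_{j\in\I}p_j\qquad(P(H)=1\text{ if }\I=\emptyset).
\]
Let $H^\flat$ be the reduced domain obtained by changing $p_j$ to $1$ for $j\in\I$.
Let $\Pi$ be the multivalued mapping from $H$ to $H^\flat$ that replaces $w_j$ by
$w_j^{p_j}$ for $j\in\I$. Given a biholomorphism $\Phi:H^\flat\to H'^\flat$, say
that $j\in\I$ and $k\in\I'$ are \emph{linked} if $\Phi$ maps $\{w_j=0\}$ onto
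$\{w'_k=0\}$. Call $\Phi$ \emph{admissible} if
\[
p_j/p'_k\in\N\ \text{ for linked pairs},\qquad
p_j\in\N\ \text{ for unlinked }j\in\I,\qquad
1/p'_k\in\N\ \text{ for unlinked }k\in\I' .
\]
Corollary 1.2 lists all $\Phi$, so the following description is explicit. It is our
main result.

\begin{stmt}{Theorem 1.3.}
Let $H,H'$ be any equidimensional generalized Hua domains. For a holomorphic
mapping $f:H\to H'$ the following are equivalent.

{\rm(i)} $f$ is proper.

{\rm(ii)} There is an admissible $\Phi$ such that $\Pi'\circ f=\Phi\circ\Pi$ on
some nonempty open set, for suitable branches of $\Pi$ and $\Pi'$.

{\rm(iii)} $f=\Psi'\circ\Theta\circ\Psi$, where $\Psi:H\to G$ and $\Psi':G'\to H'$
are power mappings and $\Theta:G\to G'$ is a biholomorphism.

\noindent
Every admissible $\Phi$ arises from a proper mapping. Every proper holomorphic
mapping $H\to H'$ has degree $P(H)/P(H')$.
\end{stmt}

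Remark. Both power mappings are needed. Over any base,
\[
f(z,w_1,w_2)=\big(z,\ \tfrac12(w_1^2+w_2^2)^2,\ \tfrac12(w_1^2-w_2^2)^2\big)
\]
maps $\{|w_1|^4+|w_2|^4<N\}$ properly onto $\{|w_1|+|w_2|<N\}$. Its critical set
has six components, while that of a power mapping with two scalar blocks has at
most two. Also, the branches of $\Pi$ show that Theorem 1.1 fails without
reducedness.

\begin{stmt}{Corollary 1.4.}
A proper holomorphic mapping $H\to H'$ between equidimensional generalized Hua
domains is biholomorphic if and only if $P(H)=P(H')$. In particular, every proper
holomorphic self-mapping of a generalized Hua domain is an automorphism.
\end{stmt}

Theorem 1.B is a special case of $P(H)=P(H')=1$.

To state an existence criterion, take a Hua domain or a generalized complex
ellipsoid. Split each block of exponent $1$, and the base if it is a ball, into
scalar blocks. The domain becomes
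\begin{equation}\label{split}
\sum_{a=1}^m|y_a|^{2\alpha_a}+\sum_{j=1}^s\|w_j\|^{2p_j}<N(z),\qquad
y_a\in\C,\quad n_j\ge2,\quad p_j\ne1,
\end{equation}
where $\Omega$ is a point, or is irreducible of rank $\ge2$ and has weight $1$. We
write the unit ball with $s=0$.

\begin{stmt}{Corollary 1.5.}
Let $H,H'\subset\C^n$ be of the form \eqref{split}. A proper holomorphic mapping
$H\to H'$ exists if and only if $\Omega$ and $\Omega'$ are biholomorphic, the pairs
$(n_j,p_j)$ and $(n'_j,p'_j)$ agree up to order, and the $y'_a$ can be ordered so
that $\alpha_a/\alpha'_a\in\N$ for all $a$.
\end{stmt}

Here is an outline of the proofs. The complex tangent space of the boundary splits
into summands that come from the factors $\Omega_i$, from the blocks $w_j$, and
from one remaining piece. We recover this splitting from the symmetry group of the
Chern--Moser tensor \cite{CM}. For ellipsoids, the splitting and the idea of
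detecting it by this tensor appear in Monti--Morbidelli \cite{MM}. It follows that
a local equivalence induces homotheties of Hermitian symmetric spaces. These extend
globally, which yields Theorem 1.1. A proper mapping extends across the boundary by
an argument of Bell \cite{B1,B2}, and so gives a local equivalence between
$bH^\flat$ and $bH'^\flat$. The monodromy of $\Pi$ then forces admissibility.

\section{Preliminaries}

\subsection{Bounded symmetric domains and normal forms}

We use the following standard facts \cite{Lo}. The connected isotropy group $K_i$
of $0\in\Omega_i$ acts linearly and irreducibly, and contains the unimodular
scalars. Each vector $z_i$ has $K_i$-invariant singular values $\varsigma_k\ge0$,
$1\le k\le{\rm rank}\,\Omega_i$, which can take arbitrary values. The expression
$\|z_i\|^2=\sum\varsigma_k^2$ is a Hermitian form, and
$N_i(z_i,\bar z_i)=\prod(1-\varsigma_k^2)$. Hence
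\begin{equation}\label{logN}
-\log N_i=\|z_i\|^2+\tfrac12\theta_i(z_i)\|z_i\|^4+O(6),\qquad
\theta_i=\sum\varsigma_k^4\Big/\Big(\sum\varsigma_k^2\Big)^2 .
\end{equation}
The range of $\theta_i$ is $[1/{\rm rank}\,\Omega_i,\,1]$, so $\theta_i$ is constant
only for a ball. By homogeneity we regard $\theta_i$ as a function on nonzero
tangent vectors of $\Omega_i$.

We give $\Omega_i$ the metric $-\partial\bar\partial\log N_i$, which biholomorphisms
preserve. We give projective space the metric $\partial\bar\partial\log\|w\|^2$.
Call these the \emph{normalized metrics}. A local isometry between complete simply
connected real analytic Riemannian manifolds extends to a global one
\cite[Chapter VI, \S6]{KN}. Together with the uniqueness of the de Rham
decomposition, this gives:

\medskip\noindent
{\bf(E)} Give each of two products of irreducible bounded symmetric domains and
projective spaces a product of constant multiples of the normalized metrics. A
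holomorphic homothety between connected open subsets extends globally. The
extension matches the factors and preserves their normalized metrics. On a
projective factor it is induced by a unitary map.
\medskip

Let $H$ be reduced. Collect the blocks of exponent $1$ into a vector $y\in\C^m$,
$m\ge0$. Then $H$ is given by
\begin{equation}\label{nf}
\|y\|^2+\sum_{j=1}^s\|w_j\|^{2p_j}<N(z),\qquad n_j\ge2,\quad p_j\ne1 .
\end{equation}
Apply the following rewritings in order. None of them changes the domain.
\begin{itemize}
\item If $(m,s)=(0,1)$, raise both sides to the power $1/p_1$ and call the block $y$.
\item If $\Omega$ is a ball of weight $1$, make $z$ part of $y$.
\item If $l=0$ and $s=1$, write the inequality as $\|w_1\|^2<(1-\|y\|^2)^{1/p_1}$.
Take the ball as the base and $w_1$ as the new $y$.
\end{itemize}
The result is the \emph{normal form} of $H$. It has the shape \eqref{nf}, its base
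is not a ball of weight $1$, and it has one of three types:
\begin{itemize}
\item[(0)] $l=s=0$, the unit ball;
\item[(I)] $l\ge1$, $s=0$, $m\ge1$, and $\sum\mu_i=1$ if $m=1$;
\item[(II)] $s\ge1$, $m+s\ge2$ and $l+s\ge2$.
\end{itemize}
For a normal form with $l=0$, a standard mapping means a mapping \eqref{std} with
the ball in the variable $y$ as a base of weight $1$.

\subsection{Holomorphic extension of proper correspondences}

The next lemma is a version of Bell's extension theorems for circular domains
\cite{B1,B2}. We include a proof.

\begin{stmt}{Lemma 2.1.}
Let $H,H'\subset\C^n$ be generalized Hua domains, and let $C$ be an irreducible
proper holomorphic correspondence between them. There are a connected open set $U$
meeting $bH$, with $U\cap H$ connected, and a holomorphic mapping $F:U\to\C^n$ with
$J_F\not\equiv0$ and $F(U\cap bH)\subset bH'$, such that $C$ contains the graph of
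$F|_{U\cap H}$.
\end{stmt}

\begin{pf}
Both domains are circular. Since $N(tz)\ge N(z)$, we have $t\overline H\subset H$
for $0<t<1$, and likewise for $H'$. The projections of $C$ are finite branched
coverings. Off a proper analytic subset of $H$, the set $C$ is locally the union of
the graphs of local biholomorphisms $f_1,\dots,f_d$. Put
$\Lambda h=\sum_aJ_{f_a}\cdot h\circ f_a$. Square-integrable holomorphic functions
extend across analytic sets. So, by change of variables, $\Lambda$ is a bounded
operator $A^2(H')\to A^2(H)$ between Bergman spaces. Its adjoint $\Lambda'$ is
defined in the same way by the inverse branches.

Fix a closed ball $B\subset H'$ centered at $0$. The points of $H$ that correspond
to points of $B$ form a compact set, which lies in $tH$ for some $t<1$. Let $h$ be a
polynomial. Homogeneous polynomials of different degrees are orthogonal on $H'$, so
$\langle h,u\rangle$ depends only on finitely many Taylor coefficients of $u$ at
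$0$. Therefore
\[
|\langle\Lambda h,g\rangle|=|\langle h,\Lambda'g\rangle|
\le c\|\Lambda'g\|_{L^2(B)}\le c'\|g\|_{L^2(tH)}\qquad(g\in A^2(H)).
\]
Taking for $g$ the homogeneous part $g_k$ of degree $k$ of $\Lambda h$ gives
$\|g_k\|_{L^2(H)}\le c't^k$. So $\Lambda h$ extends holomorphically to
$\widehat H=t_1^{-1}H\supset\overline H$, for a fixed $t_1\in(t,1)$.

Choose linear coordinates on the target, each of which separates
$f_1(x),\dots,f_d(x)$ at some point $x$. Let $h$ be one of them, and put
$m_k=\Lambda(h^k)$. The coefficients of
$\prod_a(X-h\circ f_a)=X^d+\sum_{b<d}c_bX^b$ solve the linear system
$m_{k+d}+\sum_bc_bm_{k+b}=0$, $0\le k<d$. Its determinant is
\[
\prod_aJ_{f_a}\prod_{a<b}(h\circ f_a-h\circ f_b)^2\not\equiv0 .
\]
Thus the $c_b$ extend meromorphically to $\widehat H$. Choose a smooth point of
$bH$ that avoids the poles, and the zeros of the discriminants, of these $n$
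polynomials. Their roots are holomorphic on a small ball $U$ about that point, and
we may take $U\cap H$ connected. Hence a branch $f_a$, defined on an open subset of
$U\cap H$, extends to a holomorphic mapping $F$ on $U$. The set $C$ is closed and
analytic in $H\times\C^n$, so it contains the graph of $F|_{U\cap H}$. Properness of
the second projection gives $F(U\cap bH)\subset bH'$.
\end{pf}

\subsection{The Chern--Moser tensor of the boundary}

Let $M=\{\rho=0\}$ be a real analytic strongly pseudoconvex hypersurface, and put
$T=T^{1,0}M$. Let $\mathcal S_x=\{\zeta:\rho(\zeta,\bar x)=0\}$ be the Segre variety
of $x\in M$. Suppose there are a real analytic function $\epsilon$ with
$\epsilon(x)=1$, and a parametrization $\gamma:(T_x,0)\to(\mathcal S_x,x)$ with
$d\gamma_0={\rm id}$, such that
\[
(\epsilon\rho)\big(\gamma(\xi),\overline{\gamma(\eta)}\big)
=L(\xi,\bar\eta)+Q(\xi,\bar\eta)+O(5),
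\]
where $L$ and $Q$ have bidegrees $(1,1)$ and $(2,2)$. We then call $(L,Q)$ a
\emph{normal pair} at $x$. Here $L$ is the Levi form of $\rho$. We write
$|\xi|^2=L(\xi,\bar\xi)$ and $Q(\xi)=Q(\xi,\bar\xi)$. The class of $Q$ modulo
multiples of $L$ represents the Chern--Moser tensor. We need only its transformation
law.

\begin{stmt}{Lemma 2.2.}
Let $F$ be a local biholomorphism with $\rho'\circ F=\lambda\rho$. Let $(L,Q)$ and
$(L',Q')$ be normal pairs at $x$ and $F(x)$. Then on $T_x$,
\[
F^*L'=\lambda(x)L,\qquad F^*Q'\equiv\lambda(x)Q\pmod L .
\]
\end{stmt}

\begin{pf}
The polarized identity shows that $F$ preserves Segre varieties. So
$F\circ\gamma=\gamma'\circ\phi$, where $\phi=A+\phi_2+\cdots$ and $A=dF_x|_{T_x}$.
It also gives
\[
(L'+Q')\big(\phi(\xi),\overline{\phi(\eta)}\big)
=(\lambda(x)+\lambda_{10}+\lambda_{01}+\lambda_{11}+\cdots)(L+Q)(\xi,\bar\eta)+O(5),
\]
with $\lambda_{ab}$ of bidegree $(a,b)$. Bidegree $(1,1)$ gives the first claim.
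Bidegree $(2,1)$ gives $\phi_2(\xi)=\lambda_{10}(\xi)A\xi/\lambda(x)$. Hence
$L'(\phi_2(\xi),\overline{\phi_2(\eta)})$ is a multiple of $L$, and bidegree
$(2,2)$ gives the second claim.
\end{pf}

For the rest of Section 2, $H$ is in normal form. Put
\[
a_j=\frac{\|w_j\|^{2p_j}}{N(z)},\qquad
\psi=\frac{\|y\|^2}{N(z)}+\sum_ja_j,\qquad\rho=\psi-1,
\]
and let $M=\{z\in\Omega,\ \psi=1,\ w_j\ne0\text{ for all }j\}$. This is a dense
subset of $bH$. The vector field
$\E=y\cdot\partial_y+\sum_jp_j^{-1}w_j\cdot\partial_{w_j}$ satisfies $\E\psi=\psi$.
Let $\pi=(z_1,\dots,z_l,[w_1],\dots,[w_s])$, with values in
$\prod\Omega_i\times\prod\mathbb P^{n_j-1}$. Define the following subbundles of $T$,
which we call the \emph{summands}:
\begin{align*}
V_i&={\rm span}\{\partial_\zeta+(\partial_\zeta\log N)\,\E:\
\zeta\text{ a coordinate of }z_i\},\\
W_j&=\{\eta\cdot\partial_{w_j}:\ \langle\eta,w_j\rangle=0\},\\
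E&=T\cap\ker d\pi,\qquad\dim E=m+s-1 .
\end{align*}
We denote a nonzero summand by $T_\alpha$. If $T_\alpha\ne E$, let $\pi_\alpha$ be
the corresponding component $z_i$ or $[w_j]$ of $\pi$. Let $X_\alpha$ be its target
and $\omega_\alpha$ the normalized metric of $X_\alpha$. Then $d\pi_\alpha$ maps
$T_\alpha$ isomorphically onto the tangent space of $X_\alpha$, and it annihilates
the other summands.

Standard mappings preserve $\psi$ and $\E$, and they carry summands to the
corresponding summands. For $V_i$ this follows by differentiating
$\log N'\circ\varphi=\log|\chi_\varphi|^2+\log N$.

\begin{stmt}{Proposition 2.3.}
The hypersurface $M$ is strongly pseudoconvex, and $T$ is the $L$-orthogonal sum of
the summands. On $T_\alpha\ne E$ we have $L=\ell_\alpha\,\pi_\alpha^*\omega_\alpha$,
where $\ell_\alpha=\mu_i$ for $V_i$ and $\ell_\alpha=p_ja_j$ for $W_j$. At every
point of $M$ there is a normal pair with
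\begin{equation}\label{Q}
2Q(\xi)=\sum_i\frac{\theta_i(\xi_{V_i})}{\mu_i}|\xi_{V_i}|^4
-\Big(\sum_i|\xi_{V_i}|^2\Big)^2+\sum_j\frac{p_j-1}{p_ja_j}|\xi_{W_j}|^4 ,
\end{equation}
where $\xi_{V_i}$ and $\xi_{W_j}$ are the components of $\xi$.
\end{stmt}

\begin{pf}
Using a standard automorphism, we may assume that at $x$ we have $z=0$ and that each
$w_j$ is a positive multiple of the first basis vector. Write $w_j=(w_{j1},w_j^*)$.
Introduce the local coordinates
\[
t_j=w_{j1}^{p_j},\qquad u_j=\sqrt{p_j}\,t_jw_j^*/w_{j1}.
\]
At $x$ we have $u_j=0$ and $|t_j|^2=a_j$. Moreover,
\[
\|w_j\|^{2p_j}=|t_j|^2\Big(1+\frac{\|u_j\|^2}{p_j|t_j|^2}\Big)^{p_j}
=|t_j|^2+\|u_j\|^2+\frac{p_j-1}{2p_j}\,\frac{\|u_j\|^4}{|t_j|^2}+O(\|u_j\|^6).
\]
By \eqref{logN},
\[
-N=-1+\sum_i\mu_i\|z_i\|^2+\frac12\sum_i\mu_i\theta_i(z_i)\|z_i\|^4
-\frac12\Big(\sum_i\mu_i\|z_i\|^2\Big)^2+O(6).
\]
These series contain only terms of bidegree $(k,k)$ in $u_j$ and in $z$,
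respectively. Take $\epsilon=N$, so that
$\epsilon\rho=\|y\|^2+\sum\|w_j\|^{2p_j}-N$. Let $v^0$ be the value of $(y,t)$ at
$x$; it is a unit vector. Then $\mathcal S_x$ is the hyperplane $(y,t)=v^0+\tau$,
$\tau\perp v^0$, and we parametrize it by $(z,u,\tau)$. At $x$ the directions of
$z_i$, $u_j$ and $\tau$ are $V_i$, $W_j$ and $E$. Substitution in the polarized
series gives a normal pair with
$L=\sum\mu_i\|z_i\|^2+\sum\|u_j\|^2+\|\tau\|^2$ and with $Q$ as in \eqref{Q}.
Finally, $\|du_j\|^2=p_ja_j\|dw_j^*\|^2/|w_{j1}|^2$ at $x$, which gives the value of
$\ell_\alpha$.
\end{pf}

Let $e,e'\in T_x$ be orthonormal. Let $c_1,c_2,c_3$ be the coefficients of $|u|^4$,
$|v|^4$, $|uv|^2$ in $2Q(ue+ve')$, and put $b(e,e')=c_1+c_2-c_3$. This number
vanishes for multiples of $L$, so it depends only on $Q$ modulo $L$. For unit
vectors $e\in T_\alpha$ and $e'\in T_\beta$ with $\alpha\ne\beta$, formula \eqref{Q}
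gives
\begin{equation}\label{b}
b(e,e')=\kappa(e)+\kappa(e')+2\delta_{\alpha\beta},\qquad
\kappa(e)=\begin{cases}
\theta_i(e)/\mu_i-1,&e\in V_i,\\
(p_j-1)/(p_ja_j),&e\in W_j,\\
0,&e\in E.
\end{cases}
\end{equation}
Here $\delta_{\alpha\beta}=1$ if both summands are among the $V_i$, and
$\delta_{\alpha\beta}=0$ otherwise.

\begin{stmt}{Proposition 2.4.}
Let $H$ be of type I or II, and let $x\in M$. Let $\mathcal G$ be the identity
component of the group of $L$-unitary maps of $T_x$ that preserve $Q$ modulo $L$.
Then the $T_\alpha$ are exactly the minimal nonzero $\mathcal G$-invariant subspaces
of $T_x$. Moreover, $Q\not\equiv0\pmod L$.
\end{stmt}

\begin{pf}
We may assume $z=0$. By \eqref{Q}, $\mathcal G$ contains
$K=\prod K_i\times\prod U(W_j)\times U(E)$. The $T_\alpha$ are irreducible and
pairwise inequivalent $K$-modules. For the first claim it therefore suffices to show
that $\mathcal G$ preserves each of them.

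The complexified Lie algebra $\mathfrak g\subset{\rm End}(T_x)$ of $\mathcal G$ is
stable under adjoints and under conjugation by $K$. For $\alpha\ne\beta$, the space
${\rm Hom}(T_\alpha,T_\beta)$ is a weight space of the torus of maps that are scalar
on each summand, and it is irreducible under $K$. So if $\mathcal G$ does not
preserve all summands, then $\mathfrak g$ contains ${\rm Hom}(T_\alpha,T_\beta)$ and
${\rm Hom}(T_\beta,T_\alpha)$ for some $\alpha\ne\beta$. These generate
$\mathfrak{sl}(T_\alpha\oplus T_\beta)$, so
$\mathcal G\supset U(T_\alpha\oplus T_\beta)$. Averaging over this group shows that
$Q\equiv0\pmod L$ on $T_\alpha\oplus T_\beta$. Hence, for all unit vectors
$e\in T_\alpha$, $e'\in T_\beta$, and $e''$ in any third summand,
\begin{equation}\label{merge}
b(e,e')=0,\qquad b(e,e'')=b(e',e'').
\end{equation}
We show that this is impossible.

If both summands are among the $V_i$, then $b(e,e')>0$ by \eqref{b}.

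Suppose one of them is some $W_j$ and the other is not $E$. Then $H$ has type II,
so $E\ne0$. With $e''\in E$, equations \eqref{merge} give
$\kappa(e)=\kappa(e')=0$. But $\kappa\ne0$ on $W_j$.

In the remaining case we may take $T_\beta=E$. Then $\kappa=0$ on $T_\alpha$, so
$T_\alpha=V_i$ for a ball $\Omega_i$ of weight $1$. In a normal form this forces
$l\ge2$. For $e''\in V_k$ with $k\ne i$, we get $b(e,e'')=b(e',e'')+2$, which
contradicts \eqref{merge}. This proves the first claim.

If there are at least two nonzero summands, then $\mathcal G\ne U(T_x)$, so
$Q\not\equiv0\pmod L$. Otherwise $l=m=1$, $s=0$, $\mu_1=1$ and
${\rm rank}\,\Omega\ge2$. If $Q=hL$ for a Hermitian form $h$, then $h$ is
$K_1$-invariant and hence proportional to $L$. Then $\theta_1$ is constant, which is
false.
\end{pf}

\subsection{Holomorphic functions annihilated by a summand}

\begin{stmt}{Lemma 2.5.}
Let $g$ be holomorphic near a point of $M$. Near that point the following hold.

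{\rm(a)} If $|g|=1$ on $M$, then $g$ is constant.

{\rm(b)} If $dg$ annihilates $W_j$, then $g$ is independent of $w_j$.

{\rm(c)} If $E\ne0$ and $dg$ annihilates $E$, then $g$ is a holomorphic function of
$\pi$.

{\rm(d)} If $dg$ annihilates $V_i$, then $g$ is independent of $z_i$, and $\E g=0$.
\end{stmt}

\begin{pf}
Let $\Sigma$ be a strongly pseudoconvex hypersurface in a complex manifold of
dimension at least $2$. A holomorphic function whose differential annihilates
$T^{1,0}\Sigma$ is constant near $\Sigma$, because $T^{1,0}\Sigma$, its conjugate
and their brackets span $\C T\Sigma$. For (a), differentiate $g\bar g=1$ along $T$
and take $\Sigma=M$. For (b), take the spheres $\|w_j\|={\rm const}$ with the other
variables fixed. For (c), take the intersections of $M$ with the fibers of $\pi$.
In (b) and (c) the relevant partial derivatives of $g$ then vanish on $M$, hence
identically.

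For (d), let $\zeta$ be a coordinate of $z_i$ and put
$D=\partial_\zeta+(\partial_\zeta\log N)\E$. Then $Dg=0$ on $M$, and $\bar D$ is
tangent to $M$. So on $M$ we have
$0=\bar DDg=(\partial_\zeta\partial_{\bar\zeta}\log N)\,\E g$. Hence $\E g=0$, and
then $\partial_\zeta g=0$.
\end{pf}

Call $T_\alpha$ \emph{projectable} on an open piece of $M$ if some holomorphic
mapping $g$, defined near that piece, satisfies $T\cap\ker dg=T_\alpha^\perp$ there.

\begin{stmt}{Lemma 2.6.}
In type I every summand is locally projectable. In type II the $V_i$ and $W_j$ are
locally projectable, and $E$ is not projectable on any open piece.
\end{stmt}

\begin{pf}
For $T_\alpha\ne E$ take $g=\pi_\alpha$. For $E$ in type I take $g=[y]$. Suppose
that $E$ is projectable in type II, by means of $g$. Then $g$ has rank at least
$m+s-1$ along $M$. By Lemma 2.5(b),(d), $g$ depends only on $y$, so $s=1$.
Consequently $l\ge1$ and $m\ge1$, and Lemma 2.5(d) gives $y\cdot\partial_yg=0$. So
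the rank is less than $m$ wherever $y\ne0$, a contradiction.
\end{pf}

\section{Proof of the main theorems}

\begin{pf}[Proof of Theorem 1.1]
Write both domains in normal form. The set $bH'\setminus M'$ lies in a finite union
of proper linear subspaces. Since $J_F\not\equiv0$ and $M$ is dense in $bH$, there
is a point $x\in M\cap U$ with $J_F(x)\ne0$ and $F(x)\in M'$. By the identity theorem
on $U\cap H$, it suffices to show that $F$ is standard near $x$. We work in a small
neighborhood of $x$. There $\rho'\circ F=\lambda\rho$, and $\lambda>0$ by Lemma 2.2.

The ball has $Q=0$. So by Lemma 2.2 and Proposition 2.4, if one domain is the ball,
then so is the other. In that case $F$ is an automorphism by the
Poincar\'e--Alexander theorem \cite{A}.

Otherwise, $F_*$ conjugates $\mathcal G$ to $\mathcal G'$ at each point. By
Proposition 2.4, $F_*T_\alpha=T'_{\alpha'}$ for a bijection $\alpha\mapsto\alpha'$,
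which by continuity does not depend on the point. Projectability is preserved by
$F$. By Lemma 2.6 the domains have the same type, and in type II we have $F_*E=E'$.

\medskip\noindent{\bf Case 1: type I.}
We normalize the contact form by the size of the Chern--Moser tensor, as in Webster
\cite{W}. The standard automorphisms are transitive on $M$ and preserve $\rho$. So
the norm of the class of $Q$ modulo $L$, measured with $L$, is constant on $M$. It
is nonzero by Proposition 2.4. The same holds on $M'$, so Lemma 2.2 shows that
$\lambda$ is constant on $M$.

The mapping $(z,[y])$ makes $M$ a circle bundle over $X=\Omega\times\mathbb P^{m-1}$.
Let $\omega$ be the product of the normalized metrics on $X$, multiplied by $\mu_i$
on $\Omega_i$ and by $1$ on $\mathbb P^{m-1}$. Then $\log\psi$ is a potential of the
pullback of $\omega$. So for the contact form $\vartheta=\sqrt{-1}\,\partial\psi|_M$,
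the form $d\vartheta$ is, up to sign, the pullback of the K\"ahler form. We have
$F^*\vartheta'=\lambda\vartheta$, hence $F^*d\vartheta'=\lambda\,d\vartheta$. Thus
$F$ preserves the circle fibers, which are tangent to the kernel of $d\vartheta$. It
descends to a local biholomorphism $\phi$ from $X$ to $X'$ with
$\phi^*\omega'=\lambda\omega$.

By (E), $m=m'$, the factors of $\Omega$ and $\Omega'$ correspond, and corresponding
weights satisfy $\mu'_{i'}=\lambda\mu_i$. If $m\ge2$, the projective factor gives
$\lambda=1$. If $m=1$, this follows from $\sum\mu_i=\sum\mu'_i=1$. So $\phi$ is
induced by a standard mapping. After composing with its inverse, we have
$F(z,y)=(z,gy)$, with $g$ holomorphic and $|g|=1$ on $M$. By Lemma 2.5(a), $g$ is
constant, so $F$ is standard.

\medskip\noindent{\bf Case 2: type II.}
Let $T_\alpha\ne E$. The differential of $\pi'_{\alpha'}\circ F$ annihilates every
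summand other than $T_\alpha$. By Lemma 2.5(c) this mapping is a function of $\pi$,
and then of $\pi_\alpha$ alone. So
$\pi'_{\alpha'}\circ F=\phi_\alpha\circ\pi_\alpha$ for a local biholomorphism
$\phi_\alpha$ from $X_\alpha$ to $X'_{\alpha'}$. Proposition 2.3 and
$F^*L'=\lambda L$ give
\begin{equation}\label{h}
\phi_\alpha^*\omega'_{\alpha'}=h_\alpha\omega_\alpha,\qquad
h_\alpha=\lambda\ell_\alpha/(\ell'_{\alpha'}\circ F).
\end{equation}

We claim that $h_\alpha$ is constant. For a unit vector $e$, put
$\hat e=F_*e/\sqrt\lambda$. Lemma 2.2 gives $b(e,e')=\lambda b'(\hat e,\hat e')$.
Apply \eqref{b}, first with $e'\in E$ and then in general. We obtain
\begin{equation}\label{kappa}
\kappa(e)=\lambda\kappa'(\hat e),\qquad
\delta_{\alpha\beta}=\lambda\delta'_{\alpha'\beta'} .
\end{equation}
Let $I_\alpha$ be the set of values of $\ell_\alpha\kappa(e)$ on unit vectors of
$T_\alpha$. Then
\[
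I_\alpha=[1/{\rm rank}\,\Omega_i-\mu_i,\ 1-\mu_i]\ \text{ for }V_i,\qquad
I_\alpha=\{p_j-1\}\ \text{ for }W_j .
\]
These sets do not depend on the point. By \eqref{h} and \eqref{kappa},
$I_\alpha=h_\alpha I'_{\alpha'}$. So $h_\alpha$ is constant unless $I_\alpha=\{0\}$.
In that case $T_\alpha=V_i$ for a ball of weight $1$, so $l\ge2$. The second identity
in \eqref{kappa} then shows that $\lambda=1$ and that $T'_{\alpha'}$ is some
$V'_{i'}$. Hence $h_\alpha=\mu_i/\mu'_{i'}$, and the claim follows.

By (E), each $\phi_\alpha$ extends to a global isometry and $h_\alpha=1$. So bounded
factors correspond to bounded factors, and projective factors to projective factors
of the same dimension. From $I_\alpha=I'_{\alpha'}$ we see that corresponding weights
and exponents are equal. Counting dimensions gives $m=m'$. After composing with a
standard mapping, we may assume that $H'=H$, $\alpha'=\alpha$ and
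$\phi_\alpha={\rm id}$. Thus
\[
F=(z,\ Y,\ g_1w_1,\dots,g_sw_s)
\]
with $Y$ and the $g_j$ holomorphic. Since $F_*W_j=W_j$, Lemma 2.5(b) shows that $Y$
is independent of all the $w_j$, and that $g_k$ is independent of $w_j$ for $j\ne k$.
Equation \eqref{h} now reads $\ell_\alpha\circ F=\lambda\ell_\alpha$. Together with
$\psi\circ F=1$, it gives on $M$
\begin{equation}\label{last}
|g_j|^{2p_j}=\lambda,\qquad N-\|Y\|^2=\lambda\,(N-\|y\|^2).
\end{equation}
Note also that $(z,y):M\to\Omega\times\C^m$ is a submersion, because $w_1\ne0$.

If $l\ge1$, the summand $V_1$ gives $\lambda=1$. By Lemma 2.5(a) the $g_j$ are
unimodular constants. Also $\|Y(z,y)\|^2=\|y\|^2$ on an open set. Polarization shows
that $Y$ is a constant unitary matrix applied to $y$. So $F$ is standard.

If $l=0$, then $s\ge2$. Let $g$ be a branch of $g_1^{p_1}$. By \eqref{last} and
Lemma 2.5(a), each $g_j^{p_j}/g$ is a unimodular constant. Hence $g$ is independent
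of every $w_j$. If $m=0$, then \eqref{last} gives $|g|=1$, and $F$ is standard. If
$m\ge1$, then
\[
1-\|Y(y)\|^2=|g(y)|^2(1-\|y\|^2)
\]
on an open subset of the ball. Applying $\partial\bar\partial\log$ and (E), we see
that $Y$ is an automorphism of the ball. Then $|g|=|\chi_Y|$, so $F$ is standard.
\end{pf}

\begin{pf}[Proof of Corollary 1.2]
(a) By Lemma 2.1 and Theorem 1.1, $C$ contains an open piece of the graph of a
standard mapping. Both sets are irreducible of dimension $n$, so they are equal.

(b) The set $\{(x,x')\in H\times H:f(x)=f(x')\}$ is locally given by $n$ equations,
and its projections are proper and finite. So it is a proper holomorphic
correspondence with finitely many components. By (a), these are the graphs of the
automorphisms $\Phi$ with $f\circ\Phi=f$. These automorphisms form the required
group.
\end{pf}

\begin{pf}[Proof of Theorem 1.3]
Clearly (iii) implies (i). Write $f_k$ and $\Phi_k$ for the components that belong
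to the scalar block $k\in\I'$. Let $R_j^t$ be multiplication of the scalar block
$w_j$ by $e^{\sqrt{-1}\,t}$.

\medskip\noindent{\bf Step 1: linked blocks.}
Let $\Phi:H^\flat\to H'^\flat$ be a biholomorphism, and let $j$ be linked to $k$. The
automorphism $(R'_k)^{-t}\circ\Phi\circ R_j^t\circ\Phi^{-1}$ fixes the hypersurface
$\{w'_k=0\}$ pointwise and has Jacobian $1$ there. Its derivative at such a point is
unipotent. It also has bounded powers, by Cauchy's estimates, so it is the identity.
By Cartan's uniqueness theorem, $\Phi\circ R_j^t=(R'_k)^t\circ\Phi$.

Let $\mathcal L\subset\I$ be the set of linked indices, and let $k(j)$ be the partner
of $j\in\mathcal L$. Write $v$ and $v'$ for all remaining coordinates in source and
target. Expanding in powers of the $w_j$, $j\in\mathcal L$, we get
\begin{equation}\label{link}
v'\circ\Phi=\phi(v),\qquad\Phi_{k(j)}=u_j(v)\,w_j\quad(j\in\mathcal L).
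\end{equation}
Here $\phi$ and the $u_j$ are holomorphic on the starlike slice
$H^\flat\cap\{w_j=0,\ j\in\mathcal L\}$. The $u_j$ have no zeros, because
$J_\Phi\ne0$.

\medskip\noindent{\bf Step 2: (i) implies (ii).}
By Lemma 2.1, $f$ extends holomorphically across some boundary point. Choose a nearby
smooth boundary point with $z\in\Omega$ at which $J_f$, all $w_j$ $(j\in\I)$ and all
$f_k$ $(k\in\I')$ are nonzero. There a branch of $\Pi'\circ f\circ\Pi^{-1}$ is a
local biholomorphism that sends $bH^\flat$ into $bH'^\flat$. By Theorem 1.1,
$\Pi'\circ f=\Phi\circ\Pi$ on an open subset of $H$, for some biholomorphism
$\Phi:H^\flat\to H'^\flat$. We must show that $\Phi$ is admissible.

Substitute $w_j=e^{\tau_j}$ for $j\in\I$, and let $\widetilde H$ be the preimage of
$H$. It is connected, since it fibers over a starlike slice of $H$ with convex
fibers. On $\widetilde H$, the formulas $w_j^{p_j}=e^{p_j\tau_j}$ make $\Pi$ a
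single-valued local biholomorphism onto
$H^\flat\setminus\bigcup_{j\in\I}\{w_j=0\}$. By analytic continuation, on all of
$\widetilde H$ we have
\begin{equation}\label{mod}
|f_k|^{p'_k}=|\Phi_k\circ\Pi|\qquad(k\in\I'),
\end{equation}
and the other components of $f$ and $\Phi\circ\Pi$ agree. (For \eqref{mod}, continue
first on the connected complement of the zero sets, and then use continuity.)

Suppose $j$ is linked to $k$. Take a point of $H$ at which $w_j=0$ and the other
scalar blocks are nonzero. By \eqref{link} and \eqref{mod}, $|f_k|$ is comparable to
$|w_j|^{p_j/p'_k}$ near that point. Since $f_k$ is holomorphic, $p_j/p'_k\in\N$.

Suppose $j\in\I$ and $p_j\notin\N$. The translation
$\tau_j\mapsto\tau_j+2\pi\sqrt{-1}$ leaves $f$ unchanged. It changes $\Pi$ to
$R\circ\Pi$, where $R=R_j^{2\pi p_j}\ne{\rm id}$. So the components of $\Phi\circ R$
and $\Phi$ have equal moduli for $k\in\I'$, and are equal otherwise. Hence
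$\Phi\circ R=R'\circ\Phi$, where $R'$ multiplies the scalar blocks by unimodular
constants. The fixed set of $R'$ is the hypersurface $\Phi(\{w_j=0\})$. Thus $R'$
moves exactly one block, and $j$ is linked to it. So every unlinked $j$ has
$p_j\in\N$.

Suppose $k\in\I'$ is unlinked. The connected smooth hypersurface $\{\Phi_k=0\}$
differs from every $\{w_j=0\}$, $j\in\I$. So it contains a point $\Pi(x)$ with
$x\in\widetilde H$. At $x$ the function $\Phi_k\circ\Pi$ vanishes and has nonzero
differential. By \eqref{mod}, $1/p'_k\in\N$. Hence $\Phi$ is admissible.

\medskip\noindent{\bf Step 3: (ii) implies (iii), and the last two assertions.}
Let $\Phi$ be admissible. Define $G$ and $G'$ by changing the exponents of the scalar
blocks of $H$ and $H'$ as follows. Both blocks of a linked pair $(j,k)$ receive the
exponent $p'_k$. Every unlinked scalar block receives the exponent $1$.

A point $(v,(w_j)_{j\in\mathcal L})$ lies in $G$ if and only if
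$(v,(|w_j|^{p'_{k(j)}})_{j\in\mathcal L})$ lies in $H^\flat$. The same holds for
$G'$ and $H'^\flat$. The $u_j$ in \eqref{link} have holomorphic logarithms. It
follows that
\[
\Theta\big(v,(w_j)_{j\in\mathcal L}\big)
=\Big(\phi(v),\ \big(u_j(v)^{1/p'_{k(j)}}\,w_j\big)_{j\in\mathcal L}\Big)
\]
is a biholomorphism $G\to G'$.

Let $\Psi:H\to G$ raise each linked $w_j$ to the power $p_j/p'_{k(j)}$, and each
unlinked scalar $w_j$ to the power $p_j$. Let $\Psi':G'\to H'$ raise each unlinked
scalar $w'_k$ to the power $1/p'_k$. By admissibility these are power mappings. The
mapping $f^0=\Psi'\circ\Theta\circ\Psi$ is proper, and it satisfies
$\Pi'\circ f^0=\Phi\circ\Pi$ for suitable branches. Its degree is
\[
\prod_{j\in\mathcal L}\frac{p_j}{p'_{k(j)}}\ \prod_{j\ \rm unlinked}p_j\
\prod_{k\ \rm unlinked}\frac1{p'_k}=\frac{P(H)}{P(H')} .
\]

Now let $f$ satisfy (ii) with this $\Phi$. Two branches of $\Pi$ differ only by
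rotations of linked blocks. So by \eqref{link}, on an open set we have
$|f_k|=|f^0_k|$ for $k\in\I'$, and the other components of $f$ and $f^0$ agree.
Hence $f=R'\circ f^0$ for a rotation $R'$ of the scalar blocks. This rotation lifts
through $\Psi'$ to a rotation of $G'$, which we absorb into $\Theta$. Thus $f$
satisfies (iii) and has degree $P(H)/P(H')$.
\end{pf}

\begin{pf}[Proof of Corollary 1.4]
A proper holomorphic mapping between equidimensional domains is biholomorphic exactly
when its degree is $1$. Apply Theorem 1.3.
\end{pf}

\begin{pf}[Proof of Corollary 1.5]
If the conditions hold, compose the power mapping
$y_a\mapsto y_a^{\alpha_a/\alpha'_a}$ with a standard mapping.

Conversely, suppose a proper mapping exists. By Theorem 1.3 there is an admissible
$\Phi:H^\flat\to H'^\flat$, and the two normal forms have the same data by Corollary
1.2 and Theorem 1.1. The domain $H^\flat$ is \eqref{split} with all $\alpha_a=1$.
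This is already its normal form, except in two cases.
\begin{itemize}
\item If $(m,s)=(0,1)$, the normal form has type I. Its base is $\Omega$, of rank
$\ge2$ and weight $1/p_1\ne1$, and its fiber dimension is $n_1$.
\item If $\Omega$ is a point and $s=1$, the normal form has type I. Its base is the
ball in $\C^m$, of weight $1/p_1\ne1$, and its fiber dimension is $n_1$.
\end{itemize}
All other normal forms of type I arising from \eqref{split} have weight $1$. So the
normal form determines $\Omega$, $m$ and the pairs $(n_j,p_j)$, and these agree for
$H$ and $H'$.

Finally, extend the linking of $\Phi$ in any way to a bijection between the $y_a$ and
the $y'_a$, and order the $y'_a$ accordingly. For a linked pair,
$\alpha_a/\alpha'_a\in\N$ by admissibility. For any other pair, $\alpha_a/\alpha'_a$
is the product of the positive integers $\alpha_a$ and $1/\alpha'_a$.
\end{pf}

\end{document}
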